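\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{\bf Short proofs of the Mitake--Soga error estimates for discount Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The two error estimates of Mitake and Soga for the vanishing discount process are proved without weak KAM theory. In the one-dimensional hyperbolic case, the discount solution is trapped between two explicit functions. In the case of a KAM torus, the estimate follows from one integration of the equation and Morrey's inequality. Both arguments give better rates than the original ones, and the second needs no Diophantine condition.

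\medskip
\noindent{\bf AMS subject classifications:} 35B40, 35F21, 49L25
\end{abstract}

\section{Introduction}
For $c\in\R^n$, let $h(c)$ be the unique constant for which the Hamilton--Jacobi equation
\begin{equation}\label{HJ}
H(x,c+v_x)=h(c)\qquad\mbox{in $\T^n=\R^n/\Z^n$}
\end{equation}
has a viscosity solution. Throughout, $H$ satisfies the Tonelli conditions:

(H1) $H\in C^2(\T^n\times\R^n)$,

(H2) $H_{pp}>0$ everywhere,

(H3) $H(x,p)/|p|\to\infty$ as $|p|\to\infty$, uniformly in $x$.

\noindent For $\ep>0$, let $v^\ep$ be the viscosity solution of the discount equation
\begin{equation}\label{dHJ}
\ep v^\ep+H(x,c+v^\ep_x)=h(c)\qquad\mbox{in $\T^n$}.
\end{equation}
As $\ep\to0+$, it converges uniformly to a solution $v^\ast$ of \eqref{HJ} \cite{DFIZ}, \cite{MT}. Mitake and Soga \cite{MS} developed a weak KAM theory for \eqref{dHJ} and used it to estimate the error in two cases, which are described precisely in Section 3.
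\begin{enumerate}
\item[(C1)] $n=1$, $H=\frac12p^2-F(x)$, where $F\ge0$ has finitely many zeros, all nondegenerate, and $|c|<\int_\T\sqrt{2F}\,dx$. If $\delta(\ep)\to0+$ and $\delta(\ep)\ge\alpha\ep$, then for each $c$,
\begin{equation}\label{MS1}
\|v^\ep-v^\ast\|_{C^0}\le\beta\big(\ep|\log\delta(\ep)|^2+\delta(\ep)\big)\quad\mbox{as $\ep\to0+$},
\end{equation}
with $\beta$ independent of $c$ and $\ep$ \cite[Theorem 4.3]{MS}.
\item[(C2)] A solution $v$ of \eqref{HJ} defines a KAM torus whose rotation vector is Diophantine with exponent $\eta>n-1$. Then there are constants $k_\ep$ such that
\begin{equation}\label{MS2}
\|v^\ep-v-k_\ep\|_{C^0}\le\beta\ep^{\frac1{1+2\eta}}\quad\mbox{as $\ep\to0+$},
\end{equation}
with $\beta$ independent of $\ep$ \cite[Theorem 4.5]{MS}.
\end{enumerate}
We regard this pair of estimates as the main result of \cite{MS}, and prove both directly from the equation. The results of \cite{MS} on $\alpha$-limit sets and minimizing measures are neither used nor reproved.

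Our first goal is \eqref{MS1}. The original proof locates the $\alpha$-limit points of minimizing curves, estimates travel times along perturbed unstable manifolds, and distinguishes cases according to the jumps of $v^\ep_x$. We observe instead that $v^\ast$ is given by an explicit formula in the slope $g=\sqrt{2F}$. The same formula with the slopes $\max\{g-K\ep,0\}$ and $\sqrt{g^2+2G\ep}$, for suitable constants $K$ and $G$, provides a lower and an upper bound for $v^\ep$. This gives the rate $\ep|\log\ep|$, and also proves the convergence itself.

Our second goal is \eqref{MS2}. The original proof follows one minimizing curve until it is almost dense, and relies on the ergodization times of Diophantine flows \cite{Dumas}, \cite{BGW}. We integrate over the whole torus instead. The term of the equation that is linear in $v^\ep_x-v_x$ has mean zero, and the quadratic term controls $v^\ep_x-v_x$ in $L^2$. Morrey's inequality then gives the rate $\ep^{1/q}$ for every $q>n$, whatever the arithmetic of the rotation vector.

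We close with the nearest earlier work. Ni \cite{Ni} proved $-C\ep\le v^\ep-v^\ast\le C\ep|\log\ep|$ whenever the Aubry set consists of finitely many hyperbolic equilibria or periodic orbits. He also gave a criterion for the rate $O(\ep)$ and examples showing that both rates are sharp. For fixed $c$, the rates we obtain in (C1) are therefore his, and our contribution is the proof. His argument covers much more than (C1); it uses calibrated curves, a strict subsolution, local hyperbolic estimates and a cutting procedure for the Peierls barrier. For $c=0$, in any dimension, Mitake, Ni and Tran \cite[Section 3]{MNT} obtain the rate $O(\ep)$ by comparison with $(1-C\ep)v^\ast$. Our lower bound is in the same spirit. Their subsolution relies on $v^\ast\le CF$, which fails in (C1) when $c\neq0$. The formula we use is the classical one for maximal subsolutions of eikonal equations \cite{Lions}, \cite{LPV}.

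In (C2), the idea of deriving $L^2$ gradient estimates from uniform convexity and a Mather measure comes from Evans and Gomes \cite{EG}. An estimate of this type for the discount problem is due to Camilli, Capuzzo Dolcetta and Gomes \cite{CCG}, as is noted in \cite{MS}. What we add is that on a KAM torus such an estimate already implies \eqref{MS2}, because the invariant measure is comparable to the Lebesgue measure.

Section 2 lists the three textbook facts that we need. Section 3 proves the two estimates.

\section{Basic facts on discount problem}
We write $\osc u:=\max u-\min u$. For (F1) and (F2) below see \cite[Chapter II]{BC}, and for (F3) see \cite[Section 5.6]{Evans}.
\begin{enumerate}
\item[(F1)] Equation \eqref{dHJ} has a unique viscosity solution $v^\ep$. It is Lipschitz and satisfies \eqref{dHJ} a.e.
\item[(F2)] (Comparison principle for convex $H$.) If $u$ is Lipschitz on $\T^n$ and $\ep u+H(x,c+u_x)\le h(c)$ a.e., then $u\le v^\ep$.
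\item[(F3)] (Morrey's inequality.) If $q>n$ and $w$ is Lipschitz on $\T^n$, then $\osc w\le C(n,q)\|w_x\|_{L^q(\T^n)}$.
\end{enumerate}
Applying (F2) to $u-\max u$, we get
\begin{equation}\label{below}
v^\ep\ge-\osc u\quad\mbox{if $u$ is Lipschitz and $H(x,c+u_x)\le h(c)$ a.e.}
\end{equation}

\section{Error estimates for vanishing discount}
\subsection{Estimate in case (C1)}
Let $H(x,p)=\frac12p^2-F(x)$, where $F\in C^2(\T)$ is nonnegative and has exactly $I$ zeros, $1\le I<\infty$, with $F_{xx}>0$ at each of them. We identify functions on $\T$ with $1$-periodic functions on $\R$, and set
\[
g:=\sqrt{2F},\qquad G:=\max g,\qquad c_+:=\int_\T g\,dx,\qquad Z:=\{z\in\R\,|\,F(z)=0\}.
\]
Let $|c|\le c_+$. It is classical that $h(c)=0$ for such $c$ \cite{LPV}, so \eqref{dHJ} reads
\begin{equation}\label{1d}
2\ep v^\ep+(c+v^\ep_x)^2=g^2.
\end{equation}
For a continuous function $a\ge0$ on $\T$ with $\int_\T a\,dx\ge|c|$, define
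\begin{equation}\label{V}
V[a](x):=\inf_{z\in Z}\Big\{\Big|\int_z^xa(y)\,dy\Big|-c(x-z)\Big\}.
\end{equation}

\begin{Prop}\label{formula}
\begin{enumerate}[{\rm(i)}]
\item $V[a]$ is the largest Lipschitz function $u$ on $\T$ such that $|c+u_x|\le a$ a.e.\ and $u\le0$ on $Z$.
\item If $a\le\tilde a$, then $0\le V[\tilde a]-V[a]\le\int_\T(\tilde a-a)\,dx$.
\end{enumerate}
\end{Prop}

\begin{proof}
If $|x-z|>1$, moving $z$ one period toward $x$ lowers the expression in \eqref{V} by $\int_\T a\,dx\pm c\ge0$. Hence only the points $z$ with $|x-z|\le1$ matter. Thus $V[a]$ is finite and (ii) holds.

The function $V[a]$ is periodic, and the choice $z=x$ shows that $V[a]\le0$ on $Z$. By the triangle inequality, $V[a](x)+cx$ changes by at most $|\int_x^{x'}a\,dy|$ between $x$ and $x'$. So $V[a]$ has the properties in (i). Any $u$ with these properties satisfies, for every $z\in Z$,
\[
u(x)=u(z)+\int_z^x(c+u_x)\,dy-c(x-z)\le\Big|\int_z^xa\,dy\Big|-c(x-z),
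\]
and therefore $u\le V[a]$.
\end{proof}

Since the zeros of $F$ are nondegenerate, there is $b>0$ such that $g\ge b\dist(\cdot,Z)$. Set $K:=2G/b$. As $|c|\le G$, the function $V[g]$ is $2G$-Lipschitz. Hence $V[g]\le2G\dist(\cdot,Z)$ and $\osc V[g]\le G$. Together with \eqref{below} for $u=V[g]$, this gives
\begin{equation}\label{two}
V[g]\le Kg,\qquad v^\ep\ge-G.
\end{equation}

\begin{Thm}\label{thm1}
There is $\beta>0$, depending only on $F$, such that for $|c|<c_+$ and $0<\ep\le\min\{1/e,\,(c_+-|c|)/K\}$,
\[
-\beta\ep\le v^\ep-V[g]\le\beta\ep|\log\ep|\qquad\mbox{on $\T$}.
\]
In particular, $v^\ast=\lim_{\ep\to0+}v^\ep$ exists and equals $V[g]$.
\end{Thm}

\begin{Rem}
This implies \eqref{MS1} for every positive function $\delta(\ep)$. Indeed, let $\ep\le1/e$. If $\delta\ge\sqrt\ep$, then $\ep|\log\ep|\le\delta$. If $\delta<\sqrt\ep$, then $\ep|\log\ep|\le4\ep|\log\delta|^2$.
\end{Rem}

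\begin{proof}[Proof of Theorem {\rm\ref{thm1}}]
{\it Lower bound.} Put $a_-:=\max\{g-K\ep,0\}$. Then $\int_\T a_-\,dx\ge c_+-K\ep\ge|c|$, so $V[a_-]$ is defined, and $V[a_-]\le V[g]\le Kg$. The function $u:=V[a_-]-\frac12K^2\ep$ therefore satisfies
\[
2\ep u+(c+u_x)^2\le2K\ep g-K^2\ep^2+(g-K\ep)^2=g^2\quad\mbox{a.e.}
\]
By (F2) and Proposition \ref{formula} (ii),
\begin{equation}\label{lower}
v^\ep\ge u\ge V[g]-\big(K+\tfrac12K^2\big)\ep.
\end{equation}

{\it Upper bound.} By \eqref{1d}, we have $2\ep v^\ep\le g^2$ a.e., and hence everywhere. Thus $v^\ep\le0$ on $Z$. By \eqref{1d} and \eqref{two}, we also have $|c+v^\ep_x|\le a_+:=\sqrt{g^2+2G\ep}$ a.e. Proposition \ref{formula} now gives $v^\ep\le V[a_+]$ and
\begin{align*}
v^\ep-V[g]&\le\int_\T(a_+-g)\,dx=\int_\T\frac{2G\ep}{a_++g}\,dx
\le2I\int_0^{1/2}\frac{2G\ep}{\sqrt{2G\ep}+bs}\,ds\\
&=\frac{4IG\ep}{b}\log\Big(1+\frac{b}{2\sqrt{2G\ep}}\Big)\le\beta\ep|\log\ep|.\qedhere
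\end{align*}
\end{proof}

The proof of \eqref{MS1} is complete. We add two complements, which are not used later.

\begin{Rem}\label{comp}
\begin{enumerate}[{\rm(i)}]
\item If $v^\ast=0$ on $Z$, the error is $O(\ep)$. This is the criterion of {\rm\cite{Ni}} in case {\rm(C1)}.
\item The range of $\ep$ has to depend on $c$ in general, both in Theorem {\rm\ref{thm1}} and in \eqref{MS1}.
\end{enumerate}
\end{Rem}

\noindent In (i) we have $v^\ast\ge-Kg$, so \eqref{1d} and \eqref{lower} allow the choice $a_+=g+(K+1)\ep$ in the proof above.

To verify (ii), let $Z=\Z$, and suppose that $\|v^\ep-V[g]\|_{C^0}\le\beta\ep|\log\ep|^2$ for all $|c|<c_+$ and all $\ep$ below a fixed number. Both functions depend continuously on $c$, so the bound persists at $c=c_+$. There $V[g](x)=\int_0^x(g-c_+)\,dy$, and $\rho:=V[g]/g$ satisfies $|\rho|\le K$. By \eqref{1d},
\[
c_++v^\ep_x\le\sqrt{(g-\ep\rho)^2+\sigma^2}\quad\mbox{a.e.},\qquad\sigma:=\sqrt{2\beta}\,\ep|\log\ep|.
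\]
The square root exceeds $g-\ep\rho$ by $O(\sigma)$ on $\{g\le\sqrt\ep\}$, which has measure $O(\sqrt\ep)$, and by $O(\sigma^2/\sqrt\ep)$ elsewhere. Integration gives $c_+\le c_+-\ep\int_\T\rho\,dx+o(\ep)$, whence $\int_\T\rho\,dx\le0$. Now take functions $g$ that are smooth off $\Z$, equal $\dist(\cdot,\Z)$ near $\Z$, satisfy $\dist(\cdot,\Z)\le g\le2$, and tend to $2-x$ pointwise on $(0,1)$. Then $|\rho|\le4$ and $\int_\T\rho\,dx\to\int_0^1\frac{x(1-x)}{2(2-x)}\,dx>0$. So the supposed bound fails for some $F$.

\subsection{Estimate in case (C2)}
In (C2), $v$ is a $C^2$-solution of \eqref{HJ}, and there is a $C^1$-embedding $\Phi=(\varphi,\psi)$ of $\T^n$ onto the graph of $c+v_x$ such that each curve $s\mapsto\Phi(\theta+s\omega)$ is an orbit of the Hamiltonian flow of $H$. The vector $\omega$ satisfies $|\omega\cdot z|\ge\nu(|z_1|+\dots+|z_n|)^{-\eta}$ for $z\in\Z^n\setminus\{0\}$, where $\nu>0$ and $\eta>n-1$. In particular, $\omega\ne0$.

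Since $\Phi=(\mathrm{id},c+v_x)\circ\varphi$, the map $\varphi$ is bijective and its Jacobian matrix $\varphi_\theta$ is invertible. Thus $\varphi$ is a $C^1$-diffeomorphism of $\T^n$. The first of Hamilton's equations says that
\begin{equation}\label{conj}
\varphi_\theta(\theta)\,\omega=B(\varphi(\theta)),\qquad\mbox{where }B(x):=H_p(x,c+v_x(x)).
\end{equation}
Nothing else about the torus is needed.

\begin{Thm}\label{thm2}
Let $v$ be a $C^1$-solution of \eqref{HJ} such that \eqref{conj} holds for some $C^1$-diffeomorphism $\varphi$ of $\T^n$ and some $\omega\neq0$. Then for each $q>n$ there is $\beta>0$ such that
\[
\osc(v^\ep-v)\le\beta\ep^{1/q}\qquad\mbox{for all $0<\ep\le1$}.
\]
\end{Thm}

\begin{Rem}
Since $1+2\eta>2n-1\ge n$, we may take $q=1+2\eta$. This gives \eqref{MS2} with $k_\ep=\min(v^\ep-v)$. Any $q\in(n,1+2\eta)$ gives a better rate.
\end{Rem}

\begin{proof}[Proof of Theorem {\rm\ref{thm2}}]
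Put $w:=v^\ep-v$ and $M:=\osc v$. By \eqref{dHJ} and \eqref{below}, we have $H(x,c+v^\ep_x)\le h(c)+M\ep$ a.e. Hence (H3) gives $|w_x|\le R$ a.e., with $R$ independent of $\ep\le1$. By (H2) and Taylor's formula, there is $\kappa>0$, also independent of $\ep$, such that
\begin{equation}\label{key}
B\cdot w_x+\kappa|w_x|^2\le H(x,c+v^\ep_x)-H(x,c+v_x)\le M\ep\quad\mbox{a.e.}
\end{equation}
Substitute $x=\varphi(\theta)$, noting that $\varphi^{-1}$ preserves null sets. By \eqref{conj}, the first term becomes $\omega\cdot(w\circ\varphi)_\theta$. This is a derivative of a periodic Lipschitz function, so its integral over $\T^n$ vanishes. Therefore $\kappa\int_{\T^n}|w_x(\varphi(\theta))|^2d\theta\le M\ep$, and
\[
\int_{\T^n}|w_x|^2\,dx\le\beta_1\ep,\qquad\beta_1:=\frac M\kappa\max|\det\varphi_\theta|.
\]
If $n\ge2$, then $q>2$, and (F3) gives
\[
\osc w\le C(n,q)\|w_x\|_{L^q}\le C(n,q)\big(R^{q-2}\beta_1\ep\big)^{1/q}.
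\]
If $n=1$, the function $\omega\,(w\circ\varphi)_\theta$ has mean zero and is at most $M\ep$ by \eqref{key}. Its $L^1$-norm is then at most $2M\ep$, and so $\osc w\le2M\ep/|\omega|\le2M\ep^{1/q}/|\omega|$.
\end{proof}

\end{document}
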